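# Periodic loops in Garside groupoids: a proof by one join

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bessis proved that a periodic loop in a cyclic Garside groupoid becomes conjugate to a Garside element in an equivalent, "divided" Garside groupoid. In geometric form, every periodic loop in the Garside nerve is conjugate to a rotation. We prove both statements from the axioms. The proof takes the join of one finite orbit in a lattice, and it gives the conjugator in closed form. It uses no normal forms, no cycling and no non-positive curvature.

## 1. Introduction

### The theorem

Morphisms are composed from left to right. Following [1, Definition 2.4], a *Garside structure* $(\mathcal C,\phi,\Delta)$ consists of a small category $\mathcal C$, an automorphism $\phi$, and morphisms $\Delta(x)\colon x\to x^\phi$, subject to four conditions.

* $\Delta$ is natural: $a\Delta=\Delta a^\phi$ for every morphism $a$.
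* $\mathcal C$ is cancellative and has a *length function*, that is, an additive map $\ell$ to $\mathbb Z_{\ge0}$ vanishing exactly on identities.
* Every atom (indecomposable non-identity morphism) is *simple*, that is, a left divisor of $\Delta$.
* Each $\mathcal C(x,-)$ is a lattice for left divisibility, and each $\mathcal C(-,x)$ is a lattice for right divisibility.

The structure is *cyclic* if $\phi$ has finite order, and of *finite type* if it has finitely many simples. Its *Garside groupoid* $\mathcal G$ is the enveloping groupoid of $\mathcal C$. The groups $\mathcal G(x,x)$ are the *weak Garside groups*. For $n\in\mathbb Z$, we write $\Delta^n\colon x\to x^{\phi^n}$ for the product of $|n|$ successive $\Delta$'s or their inverses, the source being given by the context.

A loop $\gamma$ is *$(p,q)$-periodic* if $\gamma^q=\Delta^p$. Loops $\gamma,\gamma'$ are *conjugate* if $\gamma c=c\gamma'$ for some $c$. The divided structure $(\mathcal C_q,\phi_q,\Delta_q)$, its groupoid $\mathcal G_q$ and the functor $\Theta_q$ are defined in Section 4.

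**Theorem A.** *Let $(\mathcal C,\phi,\Delta)$ be a Garside structure, let $q\ge1$, and let $p\in\mathbb Z$.*

1. *$(\mathcal C_q,\phi_q,\Delta_q)$ is a Garside structure. It is cyclic, or of finite type, if the original one is.*
2. *$\Theta_q\colon\mathcal G\to\mathcal G_q$ is an equivalence of categories sending $\mathcal C$ into $\mathcal C_q$.*
3. *If $\gamma$ is $(p,q)$-periodic, then $\Theta_q(\gamma)$ is conjugate to a loop $\Delta_q^p$.*
4. *The subgroupoid of $\mathcal G_q$ fixed by $\phi_q^p$ is a Garside groupoid. It is equivalent to the groupoid of $(p,q)$-periodic loops and conjugations between them. Hence its components classify these loops up to conjugacy, and their centralisers are weak Garside groups.*

For $p\neq0$, the morphism $\Delta_q^p$ is itself the Garside element of a Garside structure on $\mathcal G_q$ (see the remark after Lemma 2). For $p=0$, the loop $\gamma$ is trivial. So Theorem A contains the main theorem of [1], Theorem 0.5, together with Theorems 9.4 and 9.5 and Corollaries 0.6, 10.3 and 10.4. The particular base object in [1, Theorem 10.1] is recovered at the end of Section 4.

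Bessis also states his main result geometrically [1, Theorems 0.3 and 11.5]. In a space with a circle action, a *rotation of angle $\theta$* is the class of a loop $t\mapsto\exp(\mathrm i\theta t)\cdot y$, $0\le t\le1$. The *full twist* $\tau$ is the rotation of angle $2\pi$.

**Theorem B.** *Suppose $\phi^k=1$ with $k\ge1$. Let $X$ be the realisation of the Garside nerve, with its canonical circle action. Every $\gamma\in\pi_1(X,y)$ with $\gamma^q=\tau^p$ is conjugate to a rotation of angle $2\pi p/q$.*

### Previous proofs

The hard step in [1] is Theorem 8.1, which conjugates a periodic loop to a special element $s\Delta^m$ with $s$ simple. It is a categorical version of results of Bestvina [4] and Charney–Meier–Whittlesey [6]. These rest on a non-symmetric distance built from normal forms, a convexity property of that distance, and a Cartan fixed point theorem. The argument printed in [1] covers $p\equiv1\pmod q$, and its geometric part is a sketch.

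The standard complete treatment of the algebraic theory is the book of Dehornoy, Digne, Godelle, Krammer and Michel [8, Propositions VIII.3.34 and XIV.1.8], summarised in [11, §2.3]. It handles arbitrary exponents and again uses Bestvina's interpretation of normal forms as geodesics. See also Digne–Michel [9, §3], who treat roots of $\Delta^2$ separately.

For Garside groups, Lee and Lee [14] obtain conjugates of canonical length at most one from their theory of translation numbers. Haettel [12] and Haettel–Huang [13] study Garside structures as lattices with a $\mathbb Z$-action and derive non-positive curvature from this. We share their viewpoint but need no metric.

### What is new

The new ingredient is the formula

$$
u_i=\bigvee_{a=0}^{q-1}\gamma^{a}\,\Delta^{\lfloor (i-ap)/q\rfloor}\qquad(i\in\mathbb Z),
\tag{$*$}
$$

together with the observation that $\gamma u_i=u_{i+p}$ (Proposition 4). The sequence $u$ supplies the base object in Theorem A, the conjugator, and the base point of the rotation in Theorem B. It needs no cyclicity, no finiteness and no arithmetic condition on $(p,q)$.

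| Step | In [1] | Here |
|---|---|---|
| Finding the base object | Bestvina's non-positive curvature | formula $(*)$ |
| Conjugating to $\Delta_q^p$ | necklace braid groupoid | the same formula |
| $\mathcal C_q$ is Garside | theory of Garside germs | termwise joins and meets |
| $\mathcal G\simeq\mathcal G_q$ | classifying spaces, edgewise subdivision | a ladder is determined by one rung |

Several of the ideas are older. Taking the join of a finite orbit is the classical proof that lattice-ordered groups and Garside groups are torsion-free (compare [7]), and it appears in [1, §4] for fixed subcategories. Formula $(*)$ resembles the classical supremum formula that semiconjugates a circle homeomorphism to a rotation. Ladders and the collapse functor are due to Bessis ([1], [2, Definition B.23]). The description of realisations by step functions is due to Besser, Drinfeld and Grayson [3, 10].

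We use no result of [1]. Apart from elementary facts about simplicial sets, we quote only **Ore's theorem** [8, Chapter II]: *if a category is cancellative and any two morphisms with the same source have a common right multiple, then it embeds in its enveloping groupoid, and every morphism of that groupoid is a fraction $ab^{-1}$.*

## 2. Three standard lemmas

These facts belong to elementary Garside theory. We include their proofs for completeness.

Every morphism of $\mathcal C$ is a product of atoms. A product of $n$ simples left-divides $\Delta^n$, by induction, because $s\Delta^{n-1}=\Delta^{n-1}s^{\phi^{n-1}}$ left-divides $\Delta^n$ when $s$ is simple. By Ore's theorem, $\mathcal C\subseteq\mathcal G$. The automorphism $\phi$ extends to $\mathcal G$, where $g^\phi=\Delta^{-1}g\Delta$.

Put $L_x=\mathcal G(x,-)$, and order it by
$$a\le b\iff a^{-1}b\in\mathcal C .$$
Left multiplication by $g\colon y\to x$ is an order isomorphism $L_x\to L_y$. The map $a\mapsto a\Delta$ is an order automorphism of $L_x$, since $(a\Delta)^{-1}(b\Delta)=(a^{-1}b)^\phi$.

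**Lemma 1.** *Every $g\in L_x$ satisfies $\Delta^{-n}\le g\le\Delta^n$ for large $n$, and $L_x$ is a lattice.*

*Proof.* Write $g=ab^{-1}$ with $a,b\in\mathcal C$. Then $g\le a\le\Delta^n$ for large $n$. Likewise $g^{-1}\le\Delta^n$, so $1\le g\Delta^n$ and $\Delta^{-n}\le g$.

Thus $L_x$ is the increasing union of the sets $\{g: g\ge\Delta^{-n}\}$. Each is a left translate of some $\mathcal C(y,-)$, hence a lattice. Each is a principal upper set in the next, hence a sublattice of it. So the union is a lattice. ∎

**Lemma 2.** *Let $\mathcal H$ be a small groupoid, and let $\mathcal P$ be a subcategory that contains all objects and has a length function. Define $\le$ from $\mathcal P$ as above. Let $\psi$ be an automorphism of $\mathcal H$ with $\mathcal P^\psi=\mathcal P$, and let $D\colon1\Rightarrow\psi$ be a natural transformation with components in $\mathcal P$. Suppose that each $\mathcal H(y,-)$ is a lattice in which every element is $\le D^n$ for some $n\ge0$. Then $(\mathcal P,\psi,D)$ is a Garside structure with groupoid $\mathcal H$.*

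*Proof.* A subcategory of a groupoid is cancellative. The set $\mathcal P(y,-)$ is the sublattice $\{h\ge1\}$ of $\mathcal H(y,-)$. Inversion is an anti-isomorphism from $\mathcal P(-,y)$, ordered by right divisibility, onto the sublattice $\{h\le1\}$.

Suppose an atom $a$ is not simple. Then $a\wedge D=1$. Right multiplication by $D^n$ is an order automorphism, so $aD^n\wedge D^{n+1}=D^n$. For $n\ge0$ we have $a\le aD^n$, so $a\le D^{n+1}$ implies $a\le D^n$. Descending induction gives $a\le1$, a contradiction.

Finally, consider the natural functor from the enveloping groupoid of $\mathcal P$ to $\mathcal H$. It is injective, since a fraction $ab^{-1}$ maps to an identity only if $a=b$. It is surjective, since $h=D^n(h^{-1}D^n)^{-1}$. ∎

*Remark.* By Lemmas 1 and 2, $(\mathcal C,\phi^p,\Delta^p)$ for $p>0$ and $(\mathcal C^{-1},\phi^p,\Delta^p)$ for $p<0$ are Garside structures with groupoid $\mathcal G$.

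The last lemma is needed only to match our definition of $\mathcal C_q$ with Bessis's, and to compute $\pi_1(X)$.

**Lemma 3.** *$\mathcal C$ is presented by its simples, subject to two kinds of relations: identities are empty words, and $s\cdot t=st$ whenever $s$, $t$ and $st$ are simple.*

*Proof.* Factors of simples are simple, since $abc=\Delta$ implies $bca^\phi=\Delta$. We show by induction on $\ell(g)$ that any two words in non-identity simples with value $g$ are equivalent. If $\ell(g)=0$, both are empty.

Otherwise write them as $s\cdot w$ and $t\cdot w'$. The join $r=s\vee t$ is simple and $r\le g$. Choose a word $z$ for $r^{-1}g$. By induction $w\equiv(s^{-1}r)\cdot z$, so $s\cdot w\equiv r\cdot z$. In the same way $t\cdot w'\equiv r\cdot z$. ∎

## 3. The fixed flag

Fix $q\ge1$. A *flag* at $x$ is a sequence $u=(u_i)_{i\in\mathbb Z}$ in $L_x$ with
$$u_i\le u_{i+1},\qquad u_{i+q}=u_i\Delta .$$
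Since $a\mapsto a\Delta$ is a lattice automorphism, termwise joins and meets of flags are flags. So the flags at $x$ form a lattice $F_x$. It contains the *standard flag* $e$, given by $e_i=\Delta^{\lfloor i/q\rfloor}$.

**Proposition 4.** *Let $\gamma$ be a loop at $x$ with $\gamma^q=\Delta^p$. Then $(*)$ defines a flag $u$ such that $\gamma u_i=u_{i+p}$ for all $i$.*

*Proof.* The map $T$ defined by $(Tv)_i=\gamma v_{i-p}$ is an order automorphism of $F_x$. We have
$$(T^qe)_i=\gamma^q e_{i-pq}=\Delta^p\Delta^{\lfloor i/q\rfloor-p}=e_i .$$
So $T$ permutes $e,Te,\dots,T^{q-1}e$ and fixes their join $u$. This join is $(*)$, and $Tu=u$ is the required identity. ∎

*Remark.* The normal-form result from which the earlier proofs start is a by-product, although we do not need it. Put $\rho=u_0^{-1}\gamma u_0$. Then $\rho^n=u_0^{-1}u_{np}$, so
$$\Delta^{\lfloor np/q\rfloor}\le\rho^n\le\Delta^{\lceil np/q\rceil}\qquad(n\in\mathbb Z).$$
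For $n=1$ this gives Bestvina's form $\rho=s\Delta^m$ with $s$ simple. For $n=q/d$, where $d=\gcd(p,q)$, it gives $\rho^{q/d}=\Delta^{p/d}$, as in [8, 14]. If $p=0$, it gives $\gamma=1$.

## 4. Proof of Theorem A

### The divided groupoid

An *object* of $\mathcal G_q$ is a sequence $f=(f_i)_{i\in\mathbb Z}$ of composable morphisms of $\mathcal C$ in which any $q$ consecutive terms have product $\Delta$. Equivalently, it is a factorisation $\Delta=f_0\cdots f_{q-1}$, extended by $f_{i+q}=f_i^\phi$.

A *morphism* $c\colon f\to g$ is a commutative ladder, that is, a sequence $(c_i)$ of morphisms of $\mathcal G$ with
$$f_i\,c_{i+1}=c_i\,g_i\qquad(i\in\mathbb Z).\tag{1}$$
Ladders are composed and inverted termwise. Applying (1) $q$ times gives $c_{i+q}=c_i^\phi$.

Let $\mathcal C_q$ consist of the ladders with all $c_i\in\mathcal C$. Let $\phi_q$ be the shift of indices, $(f_i)\mapsto(f_{i+1})$ and $(c_i)\mapsto(c_{i+1})$. Let $\Delta_q(f)\colon f\to f^{\phi_q}$ be the ladder with rungs $f_i$. Equation (1) says exactly that $\Delta_q$ is natural.

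A flag $u\in F_x$ defines an object $\partial u=(u_i^{-1}u_{i+1})_i$. Every object arises in this way, by taking partial products. Two flags $u,v\in F_x$ define a ladder
$$u^{-1}v=(u_i^{-1}v_i)_i\colon\partial u\to\partial v .$$
For fixed $u$,
$$v\mapsto u^{-1}v\quad\text{is an order isomorphism}\quad F_x\to\mathcal G_q(\partial u,-).\tag{2}$$
Indeed, given $c\colon\partial u\to g$, put $v_i=u_ic_i$. Then (1) gives $v_i^{-1}v_{i+1}=g_i$, so $v$ is a flag with $\partial v=g$. This defines the inverse map, and both orders are termwise. By telescoping,
$$\Delta_q^n(\partial u)=(u_i^{-1}u_{i+n})_i\qquad(n\in\mathbb Z).\tag{3}$$

### Part 1

We apply Lemma 2 to $\mathcal C_q\subseteq\mathcal G_q$. The sum $\ell(c_0)+\dots+\ell(c_{q-1})$ is a length function on $\mathcal C_q$. Each $\mathcal G_q(f,-)$ is a lattice by (2). All rungs of $\Delta_q^{qn}$ equal $\Delta^n$ by (3). So Lemma 1, applied to $c_0,\dots,c_{q-1}$, gives $c\le\Delta_q^{qn}$ for large $n$. Hence $(\mathcal C_q,\phi_q,\Delta_q)$ is a Garside structure with groupoid $\mathcal G_q$.

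If $\phi^k=1$, then $\phi_q^{qk}=1$. A simple ladder with source $f$ is determined by the simples $f_i$ and $c_i\le f_i$ for $0\le i<q$, so finite type is preserved too.

### Part 2

The *collapse functor* $\kappa\colon\mathcal G_q\to\mathcal G$ sends $f$ to the source of $f_0$, and $c$ to $c_0$. It is fully faithful: given $f$ and $g$, equation (1) extends any $c_0\in\mathcal G(\kappa f,\kappa g)$ uniquely to a ladder.

Put $\Theta_q(x)=\partial e$, where $e$ is the standard flag at $x$. This is the factorisation $(1,\dots,1,\Delta)$. For $g\colon x\to y$, let $\Theta_q(g)\colon\Theta_q(x)\to\Theta_q(y)$ be the unique ladder with $c_0=g$. Its rungs $c_0,\dots,c_{q-1}$ all equal $g$, so $\Theta_q$ is a functor sending $\mathcal C$ into $\mathcal C_q$.

Since $\kappa\Theta_q$ is the identity and $\kappa$ is fully faithful, both functors are equivalences.

### Part 3

Take $u$ from Proposition 4. Since $u_{i+p}=\gamma u_i$, the object $\partial u$ is fixed by $\phi_q^p$. So $\Delta_q^p(\partial u)$ is a loop. Let $c=e^{-1}u\colon\partial e\to\partial u$. Then
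$$\Theta_q(\gamma)\,c=c\,\Delta_q^p ,$$
because both sides are ladders $\partial e\to\partial u$, and their images under $\kappa$ are the equal morphisms $\gamma u_0$ and $u_p$.

### Part 4

Let $\mathcal H$ be the subgroupoid fixed by $\phi_q^p$, and let $f$ be one of its objects. Then $\mathcal H(f,-)$ is the fixed set of an automorphism of the lattice $\mathcal G_q(f,-)$. It is therefore a sublattice, and it contains every $\Delta_q^n(f)$. By Lemma 2, $(\mathcal H\cap\mathcal C_q,\phi_q,\Delta_q)$ is a Garside structure with groupoid $\mathcal H$.

The loop $\rho(f)=\kappa(\Delta_q^p(f))$ is $(p,q)$-periodic, since $\rho(f)^q=\kappa(\Delta_q^{pq})=\Delta^p$. Let $c\colon f\to g$ be any ladder between objects of $\mathcal H$. Naturality gives $c\Delta_q^p=\Delta_q^pc^{\phi_q^p}$, so
$$c\in\mathcal H\iff\Delta_q^p\,c=c\,\Delta_q^p\iff\rho(f)\,c_0=c_0\,\rho(g).$$
Hence $f\mapsto\rho(f)$, $c\mapsto c_0$ is a fully faithful functor from $\mathcal H$ to the groupoid of $(p,q)$-periodic loops and conjugations. It is essentially surjective, because $\rho(\partial u)=u_0^{-1}\gamma u_0$ in Part 3. ∎

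### Agreement with Bessis's construction

A simple morphism $f\to g$ of $\mathcal C_q$ is a family of factorisations $f_i=c_ic_i'$ in $\mathcal C$ with $g_i=c_i'c_{i+1}$. These families, multiplied termwise whenever the product is again simple, form the germ of [1, §9]. Bessis defines his divided category as the category presented by that germ. By Lemma 3, applied to $\mathcal C_q$, it is our $\mathcal C_q$. The definitions of $\phi_q$ and $\Delta_q$ are the same. For simple $s$, his $\Theta_q(s)$ is a product of $q$ ladders whose termwise product is $(s,\dots,s)$, so the functors agree too.

Finally, [1, Theorem 10.1] concerns $\gamma=s\Delta^m$ and $p=qm+1$, where the simples $s_j=s^{\phi^{-(j-1)m}}$ satisfy $s_1\cdots s_q=\Delta$. In this case the $a$-th term of $(*)$ is
$$s_1\cdots s_a\,\Delta^{\lfloor(i-a)/q\rfloor}.$$
For $0\le i<q$, the terms with $a>i$ are $\le1$, so $u_i=s_1\cdots s_i$. Thus $\partial u=(s_1,\dots,s_q)$, the base object named in that theorem.

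*Example.* In the braid group $\langle s,t\mid sts=tst\rangle$ with $\Delta=sts$, the element $\gamma=st$ satisfies $\gamma^3=\Delta^2$. Here $p\not\equiv1\pmod q$. Formula $(*)$ gives $(u_0,\dots,u_4)=(1,s,st,\Delta,s\Delta)$. So $\Theta_3(\gamma)$ is conjugate to $\Delta_3^2$ at the object $(s,t,s)$.

## 5. Proof of Theorem B

### The nerve

The $n$-simplices of the *Garside nerve* are the composable $n$-tuples in $\mathcal C$ whose product is simple, with the usual faces and degeneracies. The fundamental groupoid of its realisation $X$, based at the vertices, is presented by the edges and triangles. By Lemma 3 it is $\mathcal G$.

Let $Y_x$ be the realisation of the simplicial set whose $n$-simplices are the chains
$$a_0\le a_1\le\dots\le a_n\le a_0\Delta\quad\text{in }L_x .$$
It is connected, because simples generate $\mathcal G$. Taking successive quotients $a_j^{-1}a_{j+1}$ defines maps $\mathrm{pr}\colon Y_x\to X$. They identify $X$ with $\bigsqcup_xY_x$ modulo left multiplication by $\mathcal G$. Moreover,
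$$\text{a path in }Y_x\text{ from a vertex }a\text{ to a vertex }b\text{ projects to the class }a^{-1}b.\tag{4}$$
Indeed, such a path is homotopic to an edge path, and for an edge path the product telescopes.

### The circle action

Consider the point of the simplex $(a_0,\dots,a_n)$ with barycentric coordinates $(t_0,\dots,t_n)$. Extend the indices to $\mathbb Z$ by $a_{j+n+1}=a_j\Delta$ and $t_{j+n+1}=t_j$. Set $r_0=0$ and $r_{j+1}=r_j+t_j$. Encode the point by the function
$$U(t)=a_j\quad\text{for }r_j\le t<r_{j+1}.$$

This identifies $Y_x$ with the set of non-decreasing, right-continuous step functions $U\colon\mathbb R\to L_x$ satisfying $U(t+1)=U(t)\Delta$. Conversely, the finitely many values of such a $U$ on $[0,1)$ form a non-degenerate simplex, and the lengths of the steps are the coordinates of an interior point. The vertex $a$ corresponds to $t\mapsto a\Delta^{\lfloor t\rfloor}$.

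Let $\mathbb R$ act by translation: $(R_\theta U)(t)=U(t+\theta)$. For $r_j\le\theta\le r_{j+1}$, the point $R_\theta U$ lies in the simplex $(a_j,\dots,a_{j+n+1})$ and has coordinates
$$(r_{j+1}-\theta,\ t_{j+1},\ \dots,\ t_{j+n},\ \theta-r_j).\tag{5}$$
So the action is continuous. It commutes with left multiplication and therefore descends to $X$.

Since $\phi^k=1$, we have $R_kU=U\Delta^k=\Delta^kU$. Thus $R_k$ acts trivially on $X$, and we let $\exp(2\pi\mathrm i\theta/k)$ act as $R_\theta$.

This is the canonical circle action of [1, §11]. The cyclic operator there is $(a_0,\dots,a_n)\mapsto(a_1,\dots,a_n,a_0\Delta)$, and the extra degeneracy appends $a_0\Delta$. Formula (5) is the usual formula for the action they induce on the realisation (see [5, §1], and [10, §3] for $k=1$). The opposite orientation convention only changes the signs of $p$ and of all angles.

The flow carries the vertex $1$ to the vertex $\Delta^k$ in time $k$. By (4), $\tau=\Delta^k$ at every vertex of $X$.

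### The rotation

Let $\gamma^q=\tau^p$. Conjugation along a path carries full twists to full twists, so we may assume that $\gamma$ is based at a vertex $x$. Then $\gamma^q=\Delta^{kp}$ in $\mathcal G$. Proposition 4 gives a flag $u$ with $\gamma u_i=u_{i+kp}$. Put
$$U(t)=u_{\lfloor qt\rfloor}.$$
Then $U\in Y_x$ and $R_{kp/q}U=\gamma U$. So the path $\beta(t)=R_{tkp/q}U$, $0\le t\le1$, projects to a loop in $X$. That loop is a rotation of angle $2\pi p/q$.

Choose a path $\alpha$ in $Y_x$ from the vertex $1$ to $U$. The concatenation $\alpha\cdot\beta\cdot(\gamma\alpha)^{-1}$ runs from the vertex $1$ to the vertex $\gamma$. By (4),
$$\gamma=[\mathrm{pr}\,\alpha]\,[\mathrm{pr}\,\beta]\,[\mathrm{pr}\,\alpha]^{-1}.\qquad∎$$
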